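# Stability and rigidity of blow-up for the one-dimensional Keller–Segel particle scheme: a short proof by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Gallouët proved that, in a deterministic particle scheme for the one-dimensional Keller–Segel equation, aggregation of the critical number of particles is stable and is self-similar along subsequences. We derive both theorems from one elementary observation: an isolated cluster shrinks forward in time if it is supercritical, and backward in time if it is subcritical. The proof applies to every solution and to aggregates of every size. Łojasiewicz's inequality then gives convergence without subsequences, which they left open.

## 1. Introduction

### Setting

Fix integers $2\le k\le N$ and a parameter $\chi$ with
$$\frac{N+1}{k}<\chi<\frac{N+1}{k-1}.$$
Put $\gamma=\chi/(N+1)$ and $\Omega_m=\{x\in\mathbb R^m:x_1<\dots<x_m\}$. The scheme studied in [CG], which originates in [BCC], is
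$$\dot X_i=\sum_{j\ne i}\frac{a_{ij}}{X_i-X_j},\qquad a_{ij}=\mathbf 1_{\{|i-j|=1\}}-2\gamma. \tag{1}$$
Throughout, $X:[0,T)\to\Omega_N$ is a maximal solution.

A *block* is a nonempty set of consecutive indices. The gap $g_i=X_{i+1}-X_i$ *closes* if $\liminf_{t\uparrow T}g_i(t)=0$. A *blow-up set* is a maximal block of at least two indices all of whose internal gaps close. This is the weak notion of blow-up set in [CG].

For a block $J$ with centre of mass $\bar X_J$, set
$$V_J=\sum_{i\in J}(X_i-\bar X_J)^2,\qquad H_J=\sum_{i\in J,\ j\notin J}\frac1{(X_i-X_j)^2}.$$
If $|J|=m$, the sum of $a_{ij}$ over the pairs $i<j$ in $J$ is
$$\sigma_m=(m-1)(1-\gamma m).$$
Thus $\sigma_m>0$ for $2\le m<k$, and $\sigma_m<0$ for $m\ge k$. We write
$$\alpha_m=|\sigma_m|,\qquad K=12(1+\chi).$$
For $m\ge k$, the rescaled energy on $\Omega_m$ is
$$F_m(y)=-\sum_{i=1}^{m-1}\log(y_{i+1}-y_i)+\gamma\sum_{i\ne j}\log|y_i-y_j|-\frac{\alpha_m}{2}|y|^2 .$$

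### Previously known results

Calvez and Gallouët proved two main theorems. We use the numbering of the arXiv version.

* **Stability** [CG, Theorems 1.2 and 5.2]. Suppose a block $I$ of $k$ particles initially satisfies $V_I\le\epsilon$ and $H_I<C_N/\epsilon$, where $C_N$ is an explicit small constant. Then $V_I$ decreases at least linearly and $H_I$ stays bounded. Either $I$ collapses and is a blow-up set, or it takes no part in the blow-up.
* **Rigidity** [CG, Theorems 1.4 and 6.4]. Suppose every blow-up set has exactly $k$ elements. Then the parabolic rescaling of each one is relatively compact in $\Omega_k$. Its limit points are critical points of $F_k$, all with the same energy.

They left convergence without subsequences open and suggested Łojasiewicz's inequality as a route to it. Their sequel [CG2] treats power-law energies. I know of no other proof of the two theorems.

### Results

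**Theorem A (rigidity).** *Every solution has $T<\infty$ and at least one blow-up set. Let $I$ be any blow-up set and let $m=|I|$. Then $m\ge k$. The particles of $I$ converge to a common point $x_*$, and their distance to the other particles is bounded away from zero. As $t\uparrow T$,*
$$Y=\left(\frac{X_i(t)-x_*}{\sqrt{2\alpha_m(T-t)}}\right)_{i\in I}$$
*converges to a critical point of $F_m$ in $\Omega_m$.*

**Theorem B (stability).** *Let $I$ be a block of $k$ indices.*

1. *The open set $D_I=\{X\in\Omega_N:V_IH_I<\alpha_k/K\}$ is forward invariant. If $X(0)\in D_I$, then $V_I(t)\le V_I(0)-\alpha_kt$ and $H_I$ is bounded. Moreover, $I$ either is a blow-up set or meets no blow-up set.*
2. *Let $D_I^*$ consist of those $X\in D_I$ that satisfy $V_IH_{\{1,\dots,i\}}<\alpha_k/K$ for every gap $g_i$ not internal to $I$. A solution has $I$ as its only blow-up set if and only if it enters $D_I^*$. The initial data of such solutions form a nonempty open set.*

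Theorem A removes both the hypothesis on the sizes of the blow-up sets and the extraction of subsequences. Theorem B contains the stability theorem of [CG] with its explicit constants, as we check in Section 5. As in [CG], the threshold values $\chi=(N+1)/k$ are excluded.

### What is simpler

The proof in [CG] uses the following ingredients:

* a discrete logarithmic Hardy–Littlewood–Sobolev inequality;
* a long, term-by-term upper bound for $\dot H_J$;
* an induction to exclude oscillations;
* a nested induction, with "descent" and "reinitialization" steps, to bound the rescaled gaps from below;
* estimates on the outer particles and on second derivatives.

Here one inequality for pairs of particles bounds $|\dot H_J|$. Since the bound is two-sided, the stability argument can also be run backward in time. This gives the universal estimate
$$g_i(t)^2\ge c\min(t,T-t)$$
in a few lines, and the other ingredients become unnecessary. The theorems of [CG] are then proved using only calculus and basic ODE theory. Łojasiewicz's inequality enters only for the additional conclusion that the whole trajectory converges.

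The quantities $V_J$ and $H_J$, the forward collapse of an isolated block, and the use of the rescaled energy are due to [CG]. Symmetrizing over pairs is classical for Keller–Segel equations; see [SS]. Separating particles into isolated clusters is also a standard device, used for example in [CG2], [FT] and [DG]. No result from these papers is assumed.

## 2. Two differential inequalities

Write $u_{pq}=1/(X_p-X_q)$. Since $a_{pq}=a_{qp}$, every smooth function $\Phi$ on $\Omega_N$ satisfies
$$\frac d{dt}\Phi(X)=\sum_{p<q}a_{pq}\,u_{pq}\,(\partial_p\Phi-\partial_q\Phi). \tag{2}$$

**Lemma 1.** *For every block $J$ with $m$ elements,*
$$|\dot H_J|\le KH_J^2, \tag{3}$$
$$-2\sqrt{V_JH_J}\ \le\ \dot V_J-2\sigma_m\ \le\ 4\gamma V_JH_J. \tag{4}$$

*Proof.* Drop the subscript $J$. Call two indices *opposite* if exactly one of them lies in $J$. With sums over the indices $j$ opposite to $p$, put $h_p=\sum_ju_{pj}^2$. Then
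$$\partial_pH=-2\sum_ju_{pj}^3,\qquad \sum_{p\in J}h_p=\sum_{p\notin J}h_p=H.$$
We claim that, for all $p\ne q$,
$$|u_{pq}(\partial_pH-\partial_qH)|\le3(h_p^2+h_q^2). \tag{5}$$

If $p$ and $q$ are opposite, then $|u_{pq}\partial_pH|\le h_p^{1/2}\cdot2h_p^{3/2}$. The same holds for $q$, and (5) follows.

Otherwise $p$ and $q$ have the same opposite indices $j$. For $x=u_{pj}$ and $y=u_{qj}$ we have $u_{pq}(x-y)=-xy$. Young's inequality gives
$$2|u_{pq}(x^3-y^3)|=2|x^3y+x^2y^2+xy^3|\le3(x^4+y^4),$$
and summing over $j$ proves (5).

Since $\sum_{q\ne p}|a_{pq}|\le2+2\chi$ and $\sum_ph_p^2\le2H^2$, (2) and (5) imply (3).

For (4) we may assume $m\ge2$. Put $z_i=X_i-\bar X_J$. Then $\partial_iV=2z_i$ for $i\in J$, and $\partial_jV=0$ for $j\notin J$. In (2), the pairs inside $J$ contribute $2\sigma_m$, so
$$\dot V-2\sigma_m=2\sum_{\substack{i\in J,\ j\notin J\\|i-j|=1}}z_iu_{ij}+4\gamma\sum_{j\notin J}\sum_{i\in J}\frac{z_i}{X_j-X_i}.$$
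The first sum has at most one term for each end of $J$, and these terms are nonpositive. By Cauchy–Schwarz it lies in $[-\sqrt{VH},0]$. In the second sum, $\sum_{i\in J} z_i=0$ gives
$$\sum_{i\in J}\frac{z_i}{X_j-X_i}=\sum_{i\in J}\frac{z_i^2}{(X_j-X_i)(X_j-\bar X_J)}\in[0,Vh_j],$$
because the two factors in each denominator have the same sign and modulus at least $h_j^{-1/2}$. Summing over $j\notin J$ proves (4). ∎

We record two consequences.

For $J=\{1,\dots,N\}$ we have $H_J=0$, so $\dot V_J=2\sigma_N<0$. Hence $T<\infty$. The centre of mass is constant by (2), so $X$ is bounded. As $X$ must leave every compact subset of $\Omega_N$, some gap closes. Thus **a blow-up set exists**.

For any other block $J$, let $d_J$ be the distance between its particles and the remaining ones. By the definition of $H_J$ and by (3),
$$\frac{d_J^2}{N^2}\le\frac1{H_J}\le d_J^2,\qquad\text{and}\qquad \frac1{H_J}\text{ is $K$-Lipschitz in time.} \tag{6}$$

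## 3. Isolated blocks and the size of the gaps

Call a block $J$ with $m\ge2$ elements *isolated* at a given time if $V_JH_J<\eta_m$, where
$$\eta_m=\begin{cases}\alpha_m/K,&m\ge k,\\ \min(\alpha_m/K,\ \alpha_m^2/4),&m<k.\end{cases}$$
The full block $\{1,\dots,N\}$ is always isolated.

**Lemma 2.** *Let $J$ be isolated at time $t$, and let $m=|J|$.*

* *If $m\ge k$, then $J$ is isolated and $\dot V_J\le-\alpha_m$ throughout $[t,T)$. Hence $V_J(t)\ge\alpha_m(T-t)$.*
* *If $m<k$, then $J$ is isolated and $\dot V_J\ge\alpha_m$ throughout $[0,t]$. Hence $V_J(t)\ge\alpha_mt$.*

*Proof.* Let $s\in\{\pm1\}$ be the sign of $\sigma_m$, and let $Q=V_JH_J$. Whenever $Q<\eta_m$, inequality (4) gives $s\dot V_J\ge\alpha_m$; for $m\ge k$ this uses $4\gamma<K$. At such times, (3) gives
$$s\dot Q\ge H_J(\alpha_m-KQ)\ge0.$$
The condition $Q<\eta_m$ therefore persists forward in time if $s=-1$, and backward in time if $s=1$. The lower bounds on $V_J(t)$ follow by integration, since $V_J\ge0$. ∎

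**Proposition 3.** *There is $c=c(N,\chi)>0$ such that, for all $t\in[0,T)$,*
$$g_i(t)^2\ge c\min(t,T-t)\qquad\text{for every gap}, \tag{7}$$
$$g_i(t)^2\le N^2K\,(T-t)\qquad\text{for every closing gap}. \tag{8}$$

*Proof.* Fix $t$ and put $\Lambda=(N^3/\min_m\eta_m)^{1/2}$, where $m$ ranges over $2,\dots,N$. Consider a block $J$ with at least two particles and spatial diameter $\ell$. If $J$ is not isolated, then
$$\min_m\eta_m\le V_JH_J\le N\ell^2\cdot\frac{N^2}{d_J^2},$$
so $d_J\le\Lambda\ell$. Adding the nearest outside particle to $J$ thus multiplies the diameter by at most $1+\Lambda$.

Start with $\{i,i+1\}$ and add nearest particles until the block $J$ is isolated. This takes fewer than $N$ steps. Lemma 2 now gives
$$N(1+\Lambda)^{2N}g_i(t)^2\ge V_J(t)\ge\big(\min_m\alpha_m\big)\min(t,T-t),$$
which proves (7).

For (8), apply (6) to $J=\{1,\dots,i\}$, for which $d_J=g_i$. For $t<t'<T$ we obtain
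$$g_i(t)^2/N^2\le g_i(t')^2+K(t'-t).$$
Let $t'\uparrow T$ along a sequence on which $g_i(t')\to0$. ∎

## 4. Proof of Theorem A

We already know that $T<\infty$ and that a blow-up set exists. Let $I$ be one, with $m$ elements.

**Step 1: the size of $I$.** By maximality, the gaps bordering $I$ do not close. They are therefore bounded away from zero on $[0,T)$, and $H_I$ is bounded. By (8), $V_I\to0$, so (4) gives $\dot V_I\to2\sigma_m$. A positive function that tends to zero as $t\uparrow T$ cannot be eventually increasing. Hence $\sigma_m\le0$, that is, $m\ge k$.

**Step 2: compactness.** The exterior forces $f_i=\sum_{j\notin I}a_{ij}u_{ij}$, for $i\in I$, are bounded. The interior forces cancel in $\sum_{i\in I}\dot X_i$, so $\bar X_I$ is Lipschitz in time. Thus $\bar X_I=x_*+O(T-t)$ for some $x_*$, and all particles of $I$ converge to $x_*$.

It follows that the mean of $Y$ tends to zero. By Proposition 3, the gaps of $Y$ lie between two positive constants for $t\ge T/2$. Hence $Y$ stays in a compact subset of $\Omega_m$.

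**Step 3: the limit points.** Write $\alpha=\alpha_m$, $F=F_m$ and $R=\sqrt{2\alpha(T-t)}$. Use the time variable $\tau=\alpha^{-1}\log(R(0)/R)\in[0,\infty)$, and denote $d/d\tau$ by a prime. Since $d\tau/dt=R^{-2}$, equation (1) becomes
$$Y'+\nabla F(Y)=Rf,\qquad |Rf|\le Me^{-\alpha\tau}, \tag{9}$$
for some $M>0$. Put
$$L=F(Y)+\frac{M^2}{2\alpha}e^{-2\alpha\tau},\qquad S=\Big(|Y'|^2+|\nabla F(Y)|^2+M^2e^{-2\alpha\tau}\Big)^{1/2}.$$
Squaring (9) gives $2\nabla F(Y)\cdot Y'\le M^2e^{-2\alpha\tau}-|Y'|^2-|\nabla F(Y)|^2$. Therefore
$$L'\le-\tfrac12S^2<0. \tag{10}$$

By Step 2, $L$ is bounded below. So $L$ decreases to a limit $e_\infty$, we have $F(Y)\to e_\infty$, and $\int_0^\infty S^2\,d\tau<\infty$. In particular, $\tau\mapsto|\nabla F(Y)|^2$ is integrable. It is also Lipschitz, because $Y$ stays in a compact subset of $\Omega_m$ and $Y'$ is bounded by (9). Hence $\nabla F(Y)\to0$, and then $Y'\to0$ by (9).

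Every sequence of times tending to $T$ thus has a subsequence along which $Y$ converges to a critical point of $F$ with energy $e_\infty$. **This proves the rigidity theorem of [CG]**, for every blow-up set.

**Step 4: convergence without subsequences.** We use the following classical theorem [Ł]; see also [F, Theorem 1].

> **Łojasiewicz's inequality.** If $F$ is real analytic near a critical point $y$, there are $C>0$ and $\theta\in[\frac12,1)$ such that $|F(z)-F(y)|^\theta\le C|\nabla F(z)|$ for all $z$ near $y$.

The argument is the standard one for gradient flows with decaying forcing; compare [HT]. Cover the compact set of limit points of $Y$ by finitely many such neighbourhoods, and take the largest $C$ and $\theta$. For large $\tau$, the point $Y(\tau)$ lies in their union and $|F(Y)-e_\infty|\le1$. Hence $|F(Y)-e_\infty|^\theta\le C|\nabla F(Y)|$.

Since $\frac12\le\theta<1$, there is a constant $C_1$ such that, for large $\tau$,
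$$0<(L-e_\infty)^\theta\le C|\nabla F(Y)|+\Big(\frac{M^2}{2\alpha}\Big)^\theta e^{-\alpha\tau}\le C_1S.$$
Together with (10), this gives
$$-\frac d{d\tau}(L-e_\infty)^{1-\theta}\ge\frac{1-\theta}{2C_1}\,S\ge\frac{1-\theta}{2C_1}\,|Y'|.$$
Thus $\int_0^\infty|Y'|\,d\tau<\infty$, and $Y$ converges. ∎

## 5. Proof of Theorem B

**Part 1.** The set $D_I$ consists of the configurations in which $I$ is isolated. Lemma 2 gives its invariance, the bound on $V_I$, and $T\le V_I(0)/\alpha_k$. By (6), every block $J\ne\{1,\dots,N\}$ then satisfies
$$\frac1{H_J(t)}\ge\frac1{H_J(0)}-\frac{K\,V_I(0)}{\alpha_k}\qquad(0\le t<T). \tag{11}$$
So $H_J$ is bounded whenever $V_I(0)H_J(0)<\alpha_k/K$.

In particular $H_I$ is bounded (it vanishes if $k=N$), and the gaps bordering $I$ do not close. A blow-up set that meets $I$ is therefore contained in $I$. It has at least $k$ elements by Step 1 of Section 4, so it equals $I$.

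**Part 2.** Suppose the solution enters $D_I^*$, and take a time at which it lies there as time zero. Applying (11) to $J=\{1,\dots,i\}$ shows that only gaps internal to $I$ can close. A blow-up set exists, so by Part 1 the only one is $I$.

Conversely, suppose $I$ is the only blow-up set. Then $V_I\to0$ by (8), while every $H_J$ occurring in the definition of $D_I^*$ stays bounded. Hence $X(t)\in D_I^*$ for $t$ near $T$.

The set $D_I^*$ is open. It is nonempty, since any configuration can be moved into it by contracting the particles of $I$ towards their centre of mass. By continuous dependence on initial data, the data whose solutions enter $D_I^*$ form a nonempty open set. ∎

**The constants of [CG].** Put $\Gamma=12+14\chi+4N^{1/4}$, so that $\Gamma>K$. The norm constant $C_{4,2}$ of [CG] equals $1$. After a time translation, the hypotheses of [CG, Theorem 5.2] are
$$V_I(0)\le\epsilon,\qquad H_I(0)<\frac{C_N}{\epsilon},\qquad C_N\le\frac{\alpha_k}{2\Gamma},$$
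together with a second smallness condition on $C_N$ that we do not need. They imply $X(0)\in D_I$, so Part 1 applies.

Furthermore, (11) gives $H_I\le2C_N/\epsilon$, and then (3) gives $\dot H_I\le4\Gamma C_N^2/\epsilon^2$. Consequently
$$V_I(t)\le\epsilon-\alpha_kt,\qquad H_I(t)<\frac{C_N}{\epsilon}+\frac{4\Gamma C_N^2}{\epsilon^2}\,t .$$
These are exactly the quantitative conclusions of that theorem. When $I$ is a blow-up set, Theorem A shows that it is a strong one in the sense of [CG]: its internal gaps tend to zero and it stays away from the other particles.
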